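\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem \ref{nsop4}}
\newtheorem*{thmB}{Theorem \ref{main}}
\newtheorem*{corC}{Corollary \ref{exact}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\indn}[1]{\ind^{\eth^{#1}}}
\newcommand{\indC}{\ind^{K^*}}
\def\la{\langle}
\def\ra{\rangle}
\def\K{\mathcal{K}}
\def\M{\mathbb{M}}
\def\tp{\operatorname{tp}}
\def\dcl{\operatorname{dcl}}

\title{Antichain trees, NSOP$_4$, and the $\eth$-independence hierarchy}
\author{Claude}
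\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutchnik defined an increasing sequence of independence relations, the $n$-$\eth$-independence relations, and showed that symmetry of the $n$-th one implies NSOP$_{2^{n+1}+1}$. He asked whether the converse holds. We show that no converse holds, even if $n$ is allowed to depend on the theory. There is an $\omega$-categorical many-sorted NSOP$_4$ theory in which the sequence increases strictly at every step and none of its terms is symmetric. The bound NSOP$_4$ is optimal.

The theory is built from layers resembling a construction that Ahn and Kim used to realize an antichain tree.
\end{abstract}

\maketitle

\section{Introduction}

Several dividing lines can be recognized by the symmetry of an independence relation. Forking independence is symmetric exactly in simple theories, and Kim-independence is symmetric exactly in NSOP$_1$ theories \cite{KR1}. By the theorems of Mutchnik \cite{M1} and Chernikov \cite{Che}, the beginning of Shelah's hierarchy \cite{Sh} now reads
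\begin{center}
simple $\subsetneq$ NSOP$_1$ $=$ NSOP$_2$ $=$ NSOP$_3$ $\subsetneq$ NSOP$_4$ $\subsetneq$ NSOP$_5$ $\subsetneq\cdots$.
\end{center}
So NSOP$_4$ is the first class on this list that Kim-independence does not cover.

Mutchnik proposed a family of relations for the remaining classes. Let $\indn{0}$ be forking independence over models. The relation $\indn{n+1}$ is defined in the same way as forking independence, except that a formula counts as dividing only if it divides along \emph{every} $\indn{n}$-Morley sequence. Using invariant Morley sequences instead gives Conant-independence $\indC$, which is based on the strong Kim-dividing of \cite{KRS}. The following results are the closest earlier work.

\begin{fact}\label{mut}
\begin{enumerate}
\item[(i)] \cite[Theorem 6.2]{M2} If $\indC$ is symmetric in a theory, then the theory is NSOP$_4$.
\item[(ii)] \cite{M3} Let $n\geq 1$. If $\indn{n}$ is symmetric or transitive in a theory, then the theory is NSOP$_{2^{n+1}+1}$. There is an SOP$_{2^{n+1}}$ theory in which $\indn{n}$ is symmetric.
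\end{enumerate}
\end{fact}

Both papers ask about the converse implications, which would give a symmetric notion of independence throughout the hierarchy. Symmetry has been verified in many examples \cite{M2,M3,MG}. The weakest statement that would serve this purpose drops the exponential correspondence altogether:
\begin{center}
($*$)\quad in each NSOP$_4$ theory, $\indn{n}$ is symmetric for \emph{some} $n<\omega$.
\end{center}
In this paper we refute ($*$).

Our construction resembles one in the last section of \cite{AK}. There Ahn and Kim adjoin to a binary tree a set of points naming its maximal antichains. The resulting incidence formula is consistent on antichains and inconsistent on comparable pairs, and they control it through the observation that consistency is decided two parameters at a time. We use infinitely many incidence relations, with the points of one layer serving as the parameters of the next. The main ingredient is that two compatible parameters \emph{define} a point one layer down, and all further compatible parameters must be incident with that point. A sequence along which an incidence formula is consistent therefore contains an incidence of the layer below. Each step of the $\eth$-hierarchy can absorb only boundedly many layers.

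The paper is organized as follows.

In Section 2, we recall the independence relations and list their elementary properties.

In Section 3, we construct a theory $T^*$ with quantifier elimination and find an antichain tree in it.

In Section 4, we locate $T^*$ in Shelah's hierarchy.
\begin{thmA}
$T^*$ is NSOP$_4$.
\end{thmA}

In Section 5, we define the depth of an incidence over a model. We show that $\indn{n}$ admits only incidences of depth at most $2n+2$, and that an incidence which is independent in the downward direction can be lifted by one layer.

In Section 6, we combine these two results.
\begin{thmB}
The following hold in $T^*$.
\begin{enumerate}
\item[(i)] Over every model, neither $\indC$ nor any of the relations $\indn{n}$ $(n<\omega)$ is symmetric.
\item[(ii)] Over every model, $\indn{0}\subsetneq\indn{1}\subsetneq\indn{2}\subsetneq\cdots$.
\item[(iii)] Neither $\indC$ nor any of the relations $\indn{n}$ $(1\leq n<\omega)$ is right transitive.
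\end{enumerate}
\end{thmB}
\noindent This determines the levels of Shelah's hierarchy at which any converse to Fact \ref{mut}(ii) holds for symmetry.
\begin{corC}
Let $m\geq 3$. Every NSOP$_m$ theory has a symmetric $\indn{n}$ for some $n<\omega$ if and only if $m=3$.
\end{corC}

Some of the tools have a history of their own. Uniqueness of common neighbours appears in the generic incidence structures of Conant and Kruckman \cite{CK}, and generic functions were studied by Kruckman and Ramsey \cite{KrR}. Requiring uniqueness only for points with different projections is reminiscent of Hjelmslev planes. Proofs of NSOP$_4$ by amalgamating around a square go back to Shelah and Patel; see \cite{Con}.

\medskip

We work in a monster model $\M$, and $M,N$ denote small elementary submodels. Tuples are finite, and $\la X\ra$ is the substructure generated by $X$. We write $a\equiv_A b$ if $\tp(a/A)=\tp(b/A)$. To \emph{move} a set over $A$ is to replace it by its image under an automorphism fixing $A$ pointwise.

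\section{Conant-independence and $\eth$-independence}

We begin with the two combinatorial properties that we need.

\begin{defn}
\begin{enumerate}
\item[(i)] \cite{Sh} Let $m\geq 3$. A theory is \emph{NSOP$_m$} if, whenever $\models R(d_i,d_l)$ for all $i<l<\omega$, there are tuples $d'_s$ $(s\in\mathbb{Z}/m\mathbb{Z})$ with $\models R(d'_s,d'_{s+1})$ for all $s$.
\item[(ii)] \cite{AK} A formula $\varphi(x,y)$ has the \emph{antichain tree property} (ATP) if there is $(b_\eta)_{\eta\in 2^{<\omega}}$ such that, for $X\subseteq 2^{<\omega}$, the set $\{\varphi(x,b_\eta):\eta\in X\}$ is consistent exactly when $X$ is an antichain.
\end{enumerate}
\end{defn}

\begin{defn}\cite{M2,M3}
Let $\mathcal{S}$ be a class of $M$-indiscernible sequences. A formula $\varphi(x,d)$ \emph{$\mathcal{S}$-divides} if $\{\varphi(x,d_l):l<\omega\}$ is inconsistent for every $(d_l)_{l<\omega}\in\mathcal{S}$ with $d_0=d$. We say $a$ is \emph{$\mathcal{S}$-independent} from $B$ over $M$ if $\tp(a/MB)$ implies no finite disjunction of $\mathcal{S}$-dividing formulas.
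\begin{enumerate}
\item[(i)] \emph{Conant-independence} $\indC$ is obtained by taking for $\mathcal{S}$ the Morley sequences over $M$ of global $M$-invariant types.
\item[(ii)] $\indn{0}$ is forking independence. The relation $\indn{n+1}$, called \emph{$(n+1)$-$\eth$-independence}, is obtained by taking for $\mathcal{S}$ the \emph{$\indn{n}$-Morley sequences}. These are the $M$-indiscernible sequences with $d_l\indn{n}_M d_{<l}$ for all $l$.
\end{enumerate}
A relation $\ind$ is \emph{right transitive} if $a\ind_M N$ and $a\ind_N N'$ imply $a\ind_M N'$ whenever $M\prec N\prec N'$.
\end{defn}

From now on, an undecorated $\ind$ stands for $\indC$ or for $\indn{n}$ with $n\geq 1$. We call the members of the corresponding class $\mathcal{S}$ \emph{test sequences}, and the $\mathcal{S}$-dividing formulas \emph{small}.

\begin{rmk}\label{basic}
The following hold in any theory.
\begin{enumerate}
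\item[(i)] All these relations are invariant under automorphisms. They are preserved when $a$ and $B$ are replaced by a tuple from $\dcl(Ma)$ and a subset of $\dcl(MB)$. By compactness they satisfy \emph{right extension}: if $a$ is independent from $B$ over $M$ and $D\supseteq B$, then $D$ can be moved over $MB$ so that $a$ is independent from $D$.
\item[(ii)] Subtuples of a test sequence form a test sequence, so a small formula remains small when its parameter tuple is enlarged. Thus finitely many small formulas can be written as $\psi_s(x,d)$, where $d$ lists all their parameters, including those from $M$, and contains any prescribed finite set.
\item[(iii)] $\indn{0}\subseteq\indC\subseteq\indn{1}\subseteq\indn{2}\subseteq\cdots$. The first two inclusions hold because invariant Morley sequences exist and are nonforking Morley sequences. The others follow by induction, since enlarging $\mathcal{S}$ leaves fewer $\mathcal{S}$-dividing formulas.
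\item[(iv)] If $u\indn{n}_M u$, then $u\in M$. For $n=0$ this is standard. If it holds for $n$ and $u\notin M$, then no $\indn{n}$-Morley sequence starting with $u$ is constant, so $x=u$ is small for $\indn{n+1}$. It follows that if $(d_l)$ is a test sequence, $t$ is a term and $t(d_0)\notin M$, then the elements $t(d_l)$ are pairwise distinct.
\end{enumerate}
\end{rmk}

The next fact is needed only for the optimality of our example.

\begin{fact}\label{nsop1}
Every NSOP$_3$ theory is NSOP$_1$ \cite{Che,M1}. In an NSOP$_1$ theory, Kim-independence $\ind^K$ is symmetric over models \cite{KR1}, and a formula that Kim-divides over $M$ is inconsistent along every $\ind^K$-Morley sequence over $M$ starting with its parameter \cite{KR2}.
\end{fact}

\begin{rmk}\label{low}
In an NSOP$_3$ theory, $\indn{n}=\ind^K$ for all $n\geq1$. Indeed, by induction on $n$, the test sequences include the invariant Morley sequences and are $\ind^K$-Morley sequences. By Fact \ref{nsop1}, the small formulas are then exactly the Kim-dividing ones.
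\end{rmk}

\section{A tower of incidence relations}

Our language has sorts $V_j$ for $j<\omega$. For each $j$ it has
\begin{itemize}
\item a relation $I\subseteq V_{j+1}\times V_j$,
\item a function $e:V_{j+2}\to V_j$,
\item a symmetric partial function $f$ from pairs of distinct elements of $V_{j+1}$ to $V_j$.
\end{itemize}
Formally, $f$ is made total by adding to each sort a constant meaning ``undefined''. These constants take no part in $I$, are the values of all functions at arguments involving them, and are otherwise not values of $e$. We ignore them from now on. So a substructure is a subset closed under $e$ and under the defined values of $f$, and embeddings preserve undefinedness.

If $I(a,b)$ holds, we call $(a,b)$ an \emph{edge}, $a$ an \emph{upper neighbour} of $b$, and $b$ a \emph{lower neighbour} of $a$.

\begin{defn}
Let $\K$ be the class of structures, finite or infinite, satisfying the following for all $j$, all $a,a'\in V_{j+2}$ and all $b,b'\in V_{j+1}$.
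\begin{enumerate}
\item[(A1)] If $I(a,b)$, then $I(b,e(a))$.
\item[(A2)] If $I(a,b)$, $I(a,b')$ and $b\neq b'$, then $f(b,b')=e(a)$.
\item[(A3)] If $I(a,b)$, $I(a',b)$ and $e(a)\neq e(a')$, then $f(a,a')=b$.
\end{enumerate}
\end{defn}

It is convenient to build $I$ and $e$ first and to define $f$ afterwards.

\begin{defn}
A \emph{frame} is an $\{I,e\}$-structure satisfying (A1). In a frame, a pair $\{u,v\}$ of distinct elements of the same sort \emph{demands} $w$ if
\begin{enumerate}
\item[(i)] $u$ and $v$ have a common upper neighbour $a$ with $e(a)=w$, or
\item[(ii)] $e(u)$ and $e(v)$ are defined and distinct, and $w$ is a common lower neighbour of $u$ and $v$.
\end{enumerate}
A \emph{bad square} consists of $a,a'\in V_{j+2}$ with $e(a)\neq e(a')$, together with two distinct common lower neighbours $b,b'$. Its \emph{diagonals} are $\{a,a'\}$ and $\{b,b'\}$.
\end{defn}

Axioms (A2) and (A3) say exactly that $f(u,v)=w$ whenever $\{u,v\}$ demands $w$.

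\begin{rmk}\label{demand}
Each diagonal of a bad square demands two different values. Conversely, in a frame without bad squares, each pair demands at most one value. For two different demands of the same kind form a bad square. And if a pair makes demands of both kinds, then by (A1) the value demanded under (i) is also demanded under (ii).
\end{rmk}

\begin{lemma}\label{glue}
Let $X$ be a union of structures $B_s\in\K$, called pieces, and give $X$ the union of their frames. Suppose that
\begin{enumerate}
\item[(a)] any two pieces intersect in a common substructure,
\item[(b)] if any two of three given elements lie in a common piece, then all three do,
\item[(c)] every bad square in $X$ has a diagonal contained in a piece.
\end{enumerate}
Define $f$ as in the pieces on pairs contained in a piece. On any other pair, let $f$ be the demanded value if there is one, and undefined otherwise. This makes $X$ a member of $\K$ having each piece as a substructure.
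\end{lemma}

\begin{proof}
By (a), the frame is well defined, and so is $f$ on pairs contained in a piece. Suppose such a pair $\{u,v\}$ demands $w$ because of a common neighbour $z$. Every edge lies in a piece, so by (b) some piece contains $u,v,z$. That piece belongs to $\K$, so $f(u,v)=w$. In particular, a pair contained in a piece demands at most one value. By (c) and Remark \ref{demand}, $X$ has no bad square. Hence the remaining pairs also demand at most one value, and $f$ meets all demands.
\end{proof}

Let $A,B\in\K$ intersect in a common substructure $C$. Conditions (a) and (b) are clear for the two pieces $A,B$. If one diagonal of a square meets both $A\setminus C$ and $B\setminus C$, then the other lies in $C$, so (c) holds as well. We call the resulting structure on $A\cup B$ the \emph{free amalgam} $A\oplus_C B$. A pair meeting both $A\setminus C$ and $B\setminus C$ is called \emph{mixed}. The common neighbours of a mixed pair lie in $C$, and so does any value it demands. This gives the following.

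\begin{rmk}\label{restrict}
If $C\subseteq B_0\subseteq B$ are substructures, then $A\cup B_0$ is a substructure of $A\oplus_C B$ and equals $A\oplus_C B_0$.
\end{rmk}

The functions $e$ and $f$ lower the sort. So a tuple of given sorts generates a finite structure, for which there are finitely many possibilities. The finite members of $\K$ are closed under substructures and free amalgams, including amalgams over the empty structure. They therefore have a Fra\"{\i}ss\'e limit. Let $T^*$ be its theory. The usual theory of uniformly locally finite Fra\"{\i}ss\'e classes and compactness give the next proposition.

\begin{prop}\label{qe}
$T^*$ is $\omega$-categorical and eliminates quantifiers, and the type of each tuple over $\emptyset$ is isolated. Its models belong to $\K$. If $A$ is a small substructure of $\M\models T^*$ and $B\in\K$ is a small extension of $A$, then $B$ embeds into $\M$ over $A$.
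\end{prop}

For the rest of the paper $\M\models T^*$, and we identify such extensions $B$ with their images in $\M$. The following lemma is analogous to adjoining a point for an antichain.

\begin{lemma}\label{vertex}
Let $B\in\K$, $c\in V_j(B)$ and $X\subseteq V_{j+1}(B)$. Suppose $I(b,c)$ for all $b\in X$, and $f(b,b')=c$ for all distinct $b,b'\in X$. Add a new vertex $a$ of sort $V_{j+2}$ with $e(a)=c$, whose neighbours are exactly the elements of $X$. For $a'\in V_{j+2}(B)$, let $f(a,a')$ be the demanded value if there is one, and undefined otherwise. This defines a member $B[c,X]$ of $\K$.
\end{lemma}

\begin{proof}
Axiom (A1) holds by assumption. The only new demands on pairs from $B$ are made by pairs from $X$, and they demand $c$. Since $a$ has no upper neighbour, $\{a,a'\}$ demands $b$ exactly when $b\in X$, $I(a',b)$ and $e(a')\neq c$. Two different such elements $b,b'$ would give $e(a')=f(b,b')=c$ by (A2). So the demanded value is unique.
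\end{proof}

We write $B[c,b]$ for $B[c,\{b\}]$. If $B_0\subseteq B$ is a substructure containing $b$ and $c$, then $B_0\cup\{a\}$ is a substructure of $B[c,b]$ and equals $B_0[c,b]$.

\begin{prop}\label{atp}
For $c\in V_0$, the formula $I(x,y)\wedge e(x)=c$ has ATP.
\end{prop}

\begin{proof}
Choose distinct upper neighbours $b_\eta$ $(\eta\in 2^{<\omega})$ of $c$ such that $f(b_\eta,b_\nu)=c$ if $\eta,\nu$ are incomparable, and $f(b_\eta,b_\nu)$ is undefined otherwise. This is possible because the axioms say nothing about structures contained in $V_0\cup V_1$. Antichains are consistent by Lemma \ref{vertex}, and comparable pairs are inconsistent by (A2).
\end{proof}

Thus the sets on which $f$ is constant, with all members incident with its value, play the role of antichains. We finish the section by showing that whole types, and not only single incidences, are consistent along such a set when it is indiscernible.

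\begin{lemma}\label{spread}
Let $(d_l)_{l<\omega}$ be indiscernible, and let $b_l\in V_{j+1}$ be a fixed coordinate of $d_l$. Suppose the $b_l$ are pairwise distinct, $I(b_l,c)$ for all $l$, and $f(b_l,b_k)=c$ for all $l\neq k$. Then there is $a$ such that $\la a c d_l\ra=\la cd_l\ra[c,b_l]$, with new vertex $a$, for every $l$.
\end{lemma}

\begin{proof}
Extend the sequence to an indiscernible sequence indexed by $\mathbb{Z}$. The hypotheses persist. The sequence is indiscernible over $c$, because $c=f(b_l,b_{l+1})$ for every $l$. Let $B=\la d_l:l\in\mathbb{Z}\ra$, and let $a$ be the new vertex of $B[c,\{b_l:l\in\mathbb{Z}\}]$.

Fix $l$ and put $B_l=\la cd_l\ra$. Given $k\neq l$, choose $k'\neq k$ on the same side of $l$ as $k$, so that $b_k\equiv_{B_l}b_{k'}$. Then $b_k\notin B_l$. Moreover, an upper neighbour $a'\in B_l$ of $b_k$ is also an upper neighbour of $b_{k'}$, and hence $e(a')=c$ by (A2). It follows that $b_l$ is the only neighbour of $a$ in $B_l$. It also follows that, for $a'\in V_{j+2}(B_l)$, the value $f(a,a')$ is defined exactly when $I(a',b_l)$ and $e(a')\neq c$, and that it then equals $b_l$. This is the structure $B_l[c,b_l]$.
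\end{proof}

\section{NSOP$_4$ for the tower}

A bad square is a forbidden cycle of length four, so it might be expected to produce SOP$_4$. It does not, because a bad square around a $4$-cycle would already be visible in the indiscernible sequence from which the cycle is built.

\begin{thm}\label{nsop4}
$T^*$ is NSOP$_4$.
\end{thm}

\begin{proof}
Suppose $\models R(d_i,d_l)$ for $i<l<\omega$. We may assume that each $d_i$ contains the parameters of $R$ and that the sequence is indiscernible. Put $C_i=\la d_i\ra$, $E=C_0\cap C_1$ and $B=\la d_0d_1\ra$. If $t(d_0)=t'(d_1)$ for terms $t,t'$, then by indiscernibility $t(d_i)$ and $t'(d_i)$ do not depend on $i$. So $C_i\cap C_l=E$ for all $i\neq l$, and the isomorphism $C_i\to C_l$ sending $d_i$ to $d_l$ fixes $E$ pointwise.

For $s\in\mathbb{Z}/4\mathbb{Z}$, take copies $C'_s=\la d'_s\ra$ of $C_0$ over $E$, pairwise disjoint outside $E$. Take a copy $B_s\supseteq C'_s\cup C'_{s+1}$ of $B$ in which $d'_sd'_{s+1}$ corresponds to $d_0d_1$ and all other elements are new. Then $B_{s-1}\cap B_s=C'_s$ and $B_s\cap B_{s+2}=E$. We check that Lemma \ref{glue} applies to $X=\bigcup_s B_s$. Condition (a) holds by construction.

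For $z\in X$ let $\sigma(z)=\{s:z\in B_s\}$. This set is all of $\mathbb{Z}/4\mathbb{Z}$ if $z\in E$, it is $\{s-1,s\}$ if $z\in C'_s\setminus E$, and it is a singleton otherwise. Three pairwise intersecting sets of these forms have a common element. This is (b).

For (c), suppose $a,a',b,b'$ is a bad square with $\sigma(a)\cap\sigma(a')=\emptyset$ and $\sigma(b)\cap\sigma(b')=\emptyset$. Each of $\sigma(a),\sigma(a')$ meets each of $\sigma(b),\sigma(b')$. So these four sets are the four pairs of consecutive residues. Exchanging $b$ and $b'$ if necessary, we find $s$ with
\[
a\in C'_s\setminus E,\qquad b\in C'_{s+1}\setminus E,\qquad a'\in C'_{s+2}\setminus E.
\]
Let $a_i,b_i,a'_i$ be the corresponding elements of $C_i$. The edge $(a,b)$ lies in $B_s$ and the edge $(a',b)$ lies in $B_{s+1}$. By indiscernibility,
\[
I(a_i,b_l)\quad\text{and}\quad I(a'_l,b_i)\qquad\text{for all }i<l.
\]
Since $b\notin E$, we have $b_2\neq b_3$. Now (A2) gives
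\[
e(a_0)=e(a_1)=f(b_2,b_3)=e(a'_4).
\]
This element lies in $C_0\cap C_1=E$. Hence $e(a)=e(a')$ in $X$, so the square is not bad, a contradiction.

Thus $X$ becomes a member of $\K$, and we embed it into $\M$ over $E$. By quantifier elimination, $d'_sd'_{s+1}\equiv_E d_0d_1$ for every $s$. So $R$ has a $4$-cycle.
\end{proof}

\section{Dependent and independent edges}

Fix a model $M$ for this section.

\begin{defn}
Let $(u,v)$ be an edge with $u\in V_j$. Its \emph{trail} is the sequence $v_0,\dots,v_j$ given by $v_0=u$, $v_1=v$ and $v_{i+2}=e(v_i)$. The \emph{depth} of the edge is the length of the longest initial segment of the trail that is disjoint from $M$.
\end{defn}

By (A1), each $(v_i,v_{i+1})$ is an edge. The trail of $(v_1,v_2)$ is obtained by deleting $v_0$.

\begin{prop}\label{depth}
If $(u,v)$ is an edge of depth at least $2n+3$, then $u\indn{n}_M v$ fails.
\end{prop}

\begin{proof}
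We use induction on $n$. For $n=0$, suppose $\tp(u/Mv)$ does not fork over $M$. Take a coheir Morley sequence $(w_l)$ over $M$ with $w_0=v$. Its terms are distinct, and there is $u'$ with $u'w_l\equiv_M uv$ for all $l$. By (A2),
\[
f(w_0,w_1)=e(u')=f(w_2,w_3).
\]
Since $\tp(w_2w_3/Mw_0w_1)$ is finitely satisfiable in $M$, this element lies in $M$. Then $e(u)\in M$, contrary to the assumption on the depth.

Now assume the statement for $n$, and let $(u,v)$ have depth at least $2n+5$, with trail $(v_i)$. Let $i$ be even with $2\leq i\leq 2n+2$. Since $e(v_{i-1})=v_{i+1}\notin M$, axiom (A2) shows that $v_{i-1}$ has at most one lower neighbour in $M$. Call it $m_i$ if it exists. Let $\theta(x,v)$ be the conjunction of $I(x,v)$ and the formulas $e^{i/2}(x)\neq m_i$ for these $i$. It belongs to $\tp(u/Mv)$.

We claim that $(u',v)$ has depth at least $2n+4$ whenever $\models\theta(u',v)$. The terms of odd index in its trail are the original $v_i$. For even $i$ with $2\leq i\leq 2n+2$, the term $e^{i/2}(u')$ is a lower neighbour of $v_{i-1}$ other than $m_i$, so it is outside $M$. Finally, $u'\notin M$ because $e(u')\notin M$. This proves the claim.

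Let $(w_l)$ be an $\indn{n}$-Morley sequence with $w_0=v$, and suppose $u'$ realizes every $\theta(x,w_l)$. By Remark \ref{basic}(iv), $w_0\neq w_1$, so $e(u')=f(w_0,w_1)$ by (A2). Therefore $w_2\indn{n}_M e(u')$. On the other hand, $w_2\equiv_M v$, so $(u',w_2)$ has depth at least $2n+4$. Thus $(w_2,e(u'))$ has depth at least $2n+3$, contradicting the induction hypothesis. Hence $\theta(x,v)$ is small for $\indn{n+1}$.
\end{proof}

We turn to the construction of independent edges. The next lemma reduces it to finding test sequences that behave like antichains.

\begin{lemma}\label{criterion}
Let $(b,c)$ be an edge. Suppose that every tuple containing $b$ can be moved over $Mb$ to a tuple $d$ with the following property: there are a test sequence $(d_l)$ with $d_0=d$ and an element $c'$ such that
\begin{enumerate}
\item[(i)] $c'd_l\equiv cd$ for all $l$,
\item[(ii)] the coordinates $b_l$ of $d_l$ corresponding to $b$ are distinct, and $f(b_l,b_k)=c'$ for all $l\neq k$.
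\end{enumerate}
Then the new vertex $a$ of $\la Mbc\ra[c,b]$ satisfies $a\ind_M b$.
\end{lemma}

\begin{proof}
Otherwise $\tp(a/Mb)$ implies a finite disjunction of small formulas $\psi_s(x,d)$, written as in Remark \ref{basic}(ii) with $b$ in $d$. This remains true when $d$ is moved over $Mb$, so we may assume that $(d_l)$ and $c'$ are as in the hypothesis.

Let $a^*$ be the new vertex of $\la Mcd\ra[c,b]$. Restricting to $\la Mbc\ra$ and using quantifier elimination, we get $a^*\equiv_{Mbc}a$. So $\models\psi_s(a^*,d)$ for some $s$. Restricting to $\la cd\ra$, we get $\la a^*cd\ra=\la cd\ra[c,b]$. By Lemma \ref{spread} and (i), there is $a'$ with $a'c'd_l\equiv a^*cd$ for all $l$. Then $a'$ realizes every $\psi_s(x,d_l)$, although $\psi_s(x,d)$ is small.
\end{proof}

\begin{prop}\label{lift}
Let $(b,c)$ be an edge such that $e(b)$ is defined and lies outside $M$. If $c\ind_M b$, then there is an upper neighbour $a$ of $b$, with no lower neighbour in $M$, such that $e(a)=c$ and $a\ind_M b$.
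\end{prop}

\begin{proof}
We verify the hypothesis of Lemma \ref{criterion}. By right extension, a tuple containing $b$ can be moved over $Mb$ to a tuple $d$ with $c\ind_M d$. Let $\chi(y,z)$ isolate $\tp(cd)$. The formula $\chi(y,d)$ is not small, so there are a test sequence $(d_l)$ starting with $d$ and an element $c'$ with $c'd_l\equiv cd$ for all $l$. By Remark \ref{basic}(iv), the elements $e(b_l)$ are distinct. Since $I(b_l,c')$ for all $l$, axiom (A3) gives $f(b_l,b_k)=c'$ for $l\neq k$.

So the new vertex $a$ of $\la Mbc\ra[c,b]$ is independent from $b$. Its only neighbour in that structure is $b$, which is not in $M$.
\end{proof}

To start applying Proposition \ref{lift}, we need an independent edge of depth three.

\begin{prop}\label{start}
There is an edge $(a,b)\in V_2\times V_1$ of depth $3$ such that $a\indC_M b$ and $a$ has no lower neighbour in $M$.
\end{prop}

\begin{proof}
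Add to $M$ an element $b\in V_1$ whose neighbours are exactly the elements of $V_0(M)$, leaving $f$ undefined on the new pairs. No new demand arises, so $M\cup\{b\}\in\K$.

Fix $m\in V_0(M)$ and a tuple $d$ containing $b$. Form the free amalgam of $\M$ with a copy $\la Md^*\ra$ of $\la Md\ra$ over $M$, and let $b^*$ be the copy of $b$. For $b'\in V_1(\M)\setminus M$, the pair $\{b^*,b'\}$ demands nothing, because $e$ is not defined on $V_1$ and $b^*$ has no upper neighbour in $M$. We may therefore set $f(b^*,b')=m$ for all these $b'$ and remain in $\K$. By quantifier elimination, the modified structure determines a global extension of $\tp(d/M)$. This type is $M$-invariant, since each automorphism of $\M$ over $M$ extends by the identity on $\la Md^*\ra$.

A Morley sequence of this type starting with $d$ satisfies (i) and (ii) of Lemma \ref{criterion}, with $c=c'=m$. Hence there is an upper neighbour $a_m$ of $b$, with no lower neighbour in $M$, such that $e(a_m)=m$ and $a_m\indC_M b$.

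Now consider the partial type over $Mb$ consisting of
\begin{itemize}
\item $I(x,b)$, and $\neg I(x,m')$ for $m'\in V_1(M)$,
\item $e(x)\neq m$ for $m\in V_0(M)$,
\item the negations of all formulas over $Mb$ that imply a finite disjunction of formulas small for $\indC$.
\end{itemize}
As $V_0(M)$ is infinite, each finite part is realized by some $a_m$. Any realization $a$ of the whole type is as required.
\end{proof}

\section{Symmetry and transitivity}

We first show that reversing an instance of independence in $T^*$ costs at most one step of the hierarchy. This rests on extension on the left.

\begin{lemma}\label{left}
If $c\ind_M b$, then any tuple $c'$ can be moved over $Mc$ so that $cc'\ind_M b$.
\end{lemma}

\begin{proof}
Suppose not. By compactness, there is a finite $M_0\subseteq M$ such that $\tp(cc'/M_0)\cup\tp(c/M_0b)$ implies a finite disjunction of small formulas $\psi_s(x,x',d)$. Here $d$ is as in Remark \ref{basic}(ii) and contains $M_0b$. By right extension, we may assume $c\ind_M d$.

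Put $C=\la M_0c\ra$, $A=\la M_0cc'\ra$ and $B=\la cd\ra$. Move $c'$ over $C$ so that $A$ and $B$ are freely amalgamated over $C$. Then $\models\psi_s(c,c',d)$ for some $s$. As in the proof of Proposition \ref{lift}, there are a test sequence $(d_l)$ starting with $d$ and a tuple $\hat c$ with $\hat cd_l\equiv cd$ for all $l$. Let $\hat C=\la M_0\hat c\ra$, which is contained in every $\la\hat cd_l\ra$. Take a copy $\hat A=\la M_0\hat c\hat c'\ra$ of $A$ that is freely amalgamated with $\la \hat c,(d_l)_{l<\omega}\ra$ over $\hat C$. By Remark \ref{restrict}, $\hat c\hat c'd_l\equiv cc'd$ for all $l$. This contradicts the smallness of $\psi_s(x,x',d)$.
\end{proof}

The next argument is the familiar one from the proof of symmetry in simple theories \cite{Kim}.

\begin{prop}\label{reverse}
Let $n\geq1$. If $b\indn{n}_M a$, then $a\indn{n+1}_M b$.
\end{prop}

\begin{proof}
Suppose $\tp(a/Mb)$ implies a finite disjunction of formulas $\psi_s(x,d)$ that are small for $\indn{n+1}$, where $d$ contains $b$. By Lemma \ref{left}, we may move $d$ over $Mb$ so that $d\indn{n}_M a$. Fix $s$ with $\models\psi_s(a,d)$. By right extension, there are arbitrarily long sequences of tuples $d_\alpha\equiv_{Ma}d$ with $d_\alpha\indn{n}_M ad_{<\alpha}$. By the Erd\H{o}s--Rado theorem, there is an $Ma$-indiscernible sequence starting with $d$, each finite part of which has the same type over $Ma$ as an increasing part of such a sequence. It is an $\indn{n}$-Morley sequence over $M$, and $a$ satisfies $\psi_s$ along it. This is a contradiction.
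\end{proof}

\begin{thm}\label{main}
The following hold in $T^*$.
\begin{enumerate}
\item[(i)] Over every model, neither $\indC$ nor any of the relations $\indn{n}$ $(n<\omega)$ is symmetric.
\item[(ii)] Over every model, $\indn{0}\subsetneq\indn{1}\subsetneq\indn{2}\subsetneq\cdots$.
\item[(iii)] Neither $\indC$ nor any of the relations $\indn{n}$ $(1\leq n<\omega)$ is right transitive.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $M$, and let $\ind$ be $\indC$ or $\indn{n}$ with $n\geq1$. By Remark \ref{basic}(iii) and Proposition \ref{depth},
\begin{enumerate}
\item[($\dagger$)] the edges $(u,v)$ with $u\ind_M v$ have bounded depth.
\end{enumerate}

(i) Suppose $\ind$ is symmetric over $M$. We find $u_j\in V_j\setminus M$ such that $I(u_{j+1},u_j)$ and $e(u_{j+2})=u_j$ for all $j$, and $u_{j+1}\ind_M u_j$ for all $j\geq1$. Proposition \ref{start} provides $u_2$, $u_1$ and $u_0=e(u_2)$. Suppose $u_0,\dots,u_{j+1}$ have been found, where $j\geq1$. Symmetry gives $u_j\ind_M u_{j+1}$, and $e(u_{j+1})=u_{j-1}\notin M$. So Proposition \ref{lift} provides $u_{j+2}$. The edge $(u_{j+1},u_j)$ has depth $j+2$, which contradicts ($\dagger$).

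It remains to treat $\indn{0}$. Take $b\in V_1$ as in the proof of Proposition \ref{start}, and fix $m\in V_0(M)$. The formula $I(x,b)$ divides over $M$ by (A2), since there is an $M$-indiscernible sequence of distinct copies of $b$ on which $f$ is undefined. By the Claim below, applied with $N=M$, $u=b$ and $v=m$, there is an upper neighbour $w$ of $b$ such that $\tp(b/Mw)$ does not fork over $M$. So $\indn{0}$ is not symmetric over $M$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $(u,v)$ be an edge and $N$ a model with $v\in N$ and $u\notin N$. If $u$ has no upper neighbour in $N$, then there is a model $N'\succ N$ containing an upper neighbour of $u$, such that $\tp(u/N')$ extends to a global $N$-invariant type.}

\begin{proof}[Proof of Claim]
Let $W$ be the set of $w\in\M\setminus N$ that satisfy $e(w)=v$ and have no lower neighbour in $N$. It is $N$-invariant, and it is nonempty because it contains the new vertex of $N[v,\emptyset]$. Take the frame of the free amalgam of $\M$ with a copy $A=\la Nu^*\ra$ of $\la Nu\ra$ over $N$, and add the edges $(w,u^*)$ for all $w\in W$. Axiom (A1) still holds, as $I(u^*,v)$.

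The upper neighbours of $u^*$ in $\M$ are now exactly the elements of $W$. So any upper neighbour $a'$ of $u^*$ with $e(a')\neq v$ lies in $A\setminus N$. Also, any lower neighbour $b'\neq u^*$ of an element of $W$ lies in $\M\setminus N$. Every new demand is made by a pair $\{w,a'\}$ or $\{u^*,b'\}$, with $w\in W$ and $a',b'$ as just described, and such pairs are mixed. A bad square using a new edge would contain an edge $(a',b')$ of this kind, and there is no such edge.

By Remark \ref{demand}, we obtain a member of $\K$ by keeping $f$ on $\M$ and on $A$, giving mixed pairs their demanded values, and leaving $f$ undefined elsewhere. This determines a global $N$-invariant type $q\supseteq\tp(u/N)$ containing $I(w,x)$ for all $w\in W$. Take a model $N'\succ N$ that meets $W$, and move it over $N$ so that $u\models q|_{N'}$.
\end{proof}

(ii) The edge of Proposition \ref{start} satisfies $a\indn{1}_M b$, but not $a\indn{0}_M b$, by Proposition \ref{depth}. If $n\geq 1$ and $\indn{n}=\indn{n+1}$ over $M$, then $\indn{n}$ is symmetric over $M$ by Proposition \ref{reverse}. This contradicts (i).

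(iii) Suppose $\ind$ is right transitive. Call $u\in V_j$, where $j\geq2$, \emph{good} if
\begin{itemize}
\item none of $u,e(u),e^2(u),\dots$ lies in $M$ or has a lower neighbour in $M$, and
\item $u\ind_M v$ for some lower neighbour $v$ of $u$.
\end{itemize}
In this situation the whole trail of $(u,v)$ avoids $M$, so its depth is $j+1$. By Proposition \ref{start}, there is a good element in $V_2$. In view of ($\dagger$), it is enough to pass from a good $u\in V_j$ to a good element of $V_{j+2}$.

By right extension, choose a model $N\supseteq Mv$ with $u\ind_M N$. Then $u\notin N$ by Remark \ref{basic}(iv). We find an upper neighbour $w$ of $u$ with $u\ind_M w$. If $N$ contains an upper neighbour of $u$, we take it. Otherwise, let $N'$ be given by the Claim. Then $u\ind_N N'$ by Remark \ref{basic}(iii), so $u\ind_M N'$ by right transitivity, and we take $w$ in $N'$.

By (A1), $e(w)$ is a lower neighbour of $u$, so $e(w)\notin M$. Apply Proposition \ref{lift} to the edge $(w,u)$. It gives an upper neighbour $u'$ of $w$, with no lower neighbour in $M$, such that $e(u')=u$ and $u'\ind_M w$. This $u'\in V_{j+2}$ is good.
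\end{proof}

\begin{cor}\label{exact}
Let $m\geq 3$. Every NSOP$_m$ theory has a symmetric $\indn{n}$ for some $n<\omega$ if and only if $m=3$.
\end{cor}

\begin{proof}
For $m=3$, use Fact \ref{nsop1} and Remark \ref{low}. For $m\geq4$, the theory $T^*$ is NSOP$_m$ by Theorem \ref{nsop4}, and Theorem \ref{main}(i) applies.
\end{proof}

We close with two remarks on the scope of the example.

\begin{rmk}
To defeat symmetry of $\indn{n}$ for a given $n\geq1$, the proof of Theorem \ref{main}(i) only has to reach the sort $V_{2n+2}$. The arguments leading to it, and the proof of Theorem \ref{nsop4}, apply unchanged to the Fra\"{\i}ss\'e limit of the finite members of $\K$ with sorts $V_0,\dots,V_{2n+2}$. So for each $n$ there is an $\omega$-categorical NSOP$_4$ theory in a finite language in which none of $\indn{1},\dots,\indn{n}$ is symmetric.
\end{rmk}

\begin{rmk}
By Proposition \ref{reverse}, the union $\bigcup_{n<\omega}\indn{n}$ is symmetric on finite tuples in $T^*$. Thus the hierarchy does reach a symmetric relation in this theory, but only after infinitely many steps. We do not know whether the union is symmetric in every NSOP$_4$ theory.
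\end{rmk}

\end{document}
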